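\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\bm{V}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\f}{\bm{f}}
\newcommand{\DIV}{\nabla\cdot}
\newcommand{\Kdr}{K_\mathrm{dr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of global existence for unsaturated poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unsaturated poroelasticity couples Richards' equation non-linearly to quasi-static linear elasticity. Both, Pop and Yotov proved that this system has a global weak solution under three non-degeneracy conditions. Their proof uses two regularizations, a finite element/finite volume scheme and three successive limits. We prove their theorem with one Galerkin approximation, two a priori estimates and one limit. A single application of Young's inequality makes the approximation solvable and gives the main estimate. Strong convergence follows because the momentum balance determines the pressure at each time. One of the three non-degeneracy conditions is not needed.
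\end{abstract}

\section{Introduction}

The flow of water through a soil and the deformation of the soil influence each other, as is seen in land subsidence or in shrinkage during drying. For saturated media, the classical description of this interaction is Biot's consolidation model~\cite{Biot1941}. If part of the pore space is filled with air at constant pressure, the flow equation becomes one of Richards' type~\cite{Lewis1998,Coussy2004}. In the resulting model, \textit{unsaturated poroelasticity}, the storage term is non-linear and may degenerate. Moreover, the two coupling terms contain different non-linearities, so they do not cancel in the usual energy estimate.

The linear Biot model is well understood~\cite{Auriault1977,Zenisek1984,Showalter2000}. A standard device is to solve the momentum balance for the displacement, which leaves an implicit evolution equation for the pressure~\cite{Auriault1977,Showalter2000}. This reduction has also been combined with Galerkin and fixed point methods to treat dilation-dependent permeabilities~\cite{Bociu2021,Bociu2022}. For partially saturated media, Showalter and Su~\cite{Showalter2001} proved existence for a model whose coupling terms are linear after the Kirchhoff transformation. More recently, Both and Canc\`es~\cite{BothCances} treated a degenerate two-phase model under a weak coupling condition.

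The closest work is that of Both, Pop and Yotov~\cite{BPY2019,BPY2021}, who proved existence for unsaturated poroelasticity with fully non-linear coupling. We refer throughout to the statements and labels in~\cite{BPY2019}. Their central estimate~\cite[Lemma~8.1]{BPY2019} tests the flow equation with the time derivative of the pressure, and the differentiated momentum balance with the velocity. It relies on the chain rule, and hence on continuous time. To reach a setting where it applies, they add viscosity and compressibility, discretize by the implicit Euler method, finite elements and finite volumes, prove convergence of this scheme, and establish additional regularity of its limit. The two regularizations are then removed one after the other. We know of no other route to their theorem.

In this paper, we give a direct proof. We keep the central estimate of~\cite{BPY2019}, the elimination of the displacement, and the use of the Legendre transformation due to Alt and Luckhaus~\cite{Alt1983}. Two observations replace the rest. First, the inequality behind the central estimate also says that the non-symmetric mass matrix of a Galerkin method for the pressure alone is positive definite. This method is therefore an ordinary differential equation, and the estimate applies to it directly. Second, at each fixed time the approximate pressures are relatively compact in $L^2(\Omega)$, and, if the Biot coefficient is positive, the momentum balance allows only one cluster point. Thus no bound on the time derivative of the pressure is required, and neither is an inf-sup condition or the Aubin--Lions lemma.

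The proof covers all cases of~\cite[Theorem~3.2]{BPY2019}, including a merely continuous storage function of arbitrary growth, a fully clamped boundary and a vanishing Biot coefficient. It does not address the convergence of the numerical scheme, which is a by-product of the approach in~\cite{BPY2019,BPY2021}.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} states the theorem. The three steps of the proof occupy Sections~\ref{sec:step1}--\ref{sec:step3}. The appendix states three textbook results used along the way.

\section{Mathematical model}\label{sec:model}

Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be open, bounded and connected, let $T>0$, and put $\Omega_T:=\Omega\times(0,T)$. As is implicit in~\cite{BPY2019}, $\Omega$ is regular enough for traces, the inequalities of Poincar\'e and Korn, and Rellich's theorem; a Lipschitz boundary suffices.

The unknowns are the displacement $\bu$ and the Kirchhoff pressure $\chi$, that is, the primitive of the relative permeability with respect to the fluid pressure. The balances of momentum and mass in $\Omega_T$ are
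\begin{align}
 -\DIV\big(2\mu\,\bm{\varepsilon}(\bu)+\lambda(\DIV\bu)\mathbf{I}-\alpha\,p(\chi)\mathbf{I}\big)&=\f,\label{model:u}\\
 \partial_t b(\chi)+\alpha\,s(\chi)\,\partial_t\DIV\bu-\DIV(\kappa\nabla\chi)&=h.\label{model:chi}
\end{align}
Here $\bm{\varepsilon}(\bu)$ is the symmetric gradient, $\mu$ and $\lambda$ are the Lam\'e parameters, $\alpha$ is the Biot coefficient and $\kappa$ is the absolute permeability. The storage $b$, the saturation $s$ and the pore pressure $p$ are given functions, called $\hat b$, $\hat s_\mathrm{w}$ and $\hat p_\mathrm{pore}$ in~\cite{BPY2019}.

We impose $\bu=\bm 0$ on $\Gamma_\mathrm{D}^\mathrm{m}$ and $\chi=0$ on $\Gamma_\mathrm{D}^\mathrm{f}$, two parts of $\partial\Omega$ of positive measure. On their complements, the traction and the flux are prescribed. The initial data are $(\bu_0,\chi_0)$.

\section{Main result -- existence of a weak solution}\label{sec:main}

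\subsection{Definition of a weak solution}

We work with the spaces and the bilinear form
\begin{gather*}
 \V:=\{\bv\in H^1(\Omega)^d:\ \bv=\bm 0\text{ on }\Gamma_\mathrm{D}^\mathrm{m}\},\qquad
 Q:=\{q\in H^1(\Omega):\ q=0\text{ on }\Gamma_\mathrm{D}^\mathrm{f}\},\\
 a(\bu,\bv):=2\mu\ip{\bm{\varepsilon}(\bu)}{\bm{\varepsilon}(\bv)}+\lambda\ip{\DIV\bu}{\DIV\bv}.
\end{gather*}
The brackets denote the integral of a product over $\Omega$, or a duality pairing. From now on, $\f(t)\in\V^\star$ and $h(t)\in Q^\star$ include the traction and flux data. The following is~\cite[Definition~3.1]{BPY2019}.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(\bu,\chi)\in L^2(0,T;\V)\times L^2(0,T;Q)$ is a weak solution if:
\begin{itemize}
\item[$\mathrm{(W1)}$] $p(\chi)\in L^2(\Omega_T)$ and $s(\chi)\in L^\infty(\Omega_T)$.
\item[$\mathrm{(W2)}$] $b(\chi)\in L^\infty(0,T;L^1(\Omega))$, $\partial_tb(\chi)\in L^2(0,T;Q^\star)$, and
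\[
 \int_0^T\ip{\partial_tb(\chi)}{q}\,dt+\int_0^T\ip{b(\chi)-b(\chi_0)}{\partial_tq}\,dt=0
\]
whenever $q\in L^2(0,T;Q)$, $\partial_tq\in L^1(0,T;L^\infty(\Omega))$ and $q(T)=0$.
\item[$\mathrm{(W3)}$] $\partial_t\DIV\bu\in L^2(\Omega_T)$, and
\[
 \int_0^T\ip{\partial_t\DIV\bu}{q}\,dt+\int_0^T\ip{\DIV\bu-\DIV\bu_0}{\partial_tq}\,dt=0
\]
whenever $q\in H^1(0,T;L^2(\Omega))$ and $q(T)=0$.
\item[$\mathrm{(W4)}$] For all $\bv\in L^2(0,T;\V)$ and $q\in L^2(0,T;Q)$,
\begin{align*}
 \int_0^T\big[a(\bu,\bv)-\alpha\ip{p(\chi)}{\DIV\bv}\big]\,dt&=\int_0^T\ip{\f}{\bv}\,dt,\\
 \int_0^T\big[\ip{\partial_tb(\chi)}{q}+\alpha\ip{s(\chi)\partial_t\DIV\bu}{q}+\ip{\kappa\nabla\chi}{\nabla q}\big]\,dt&=\int_0^T\ip{h}{q}\,dt.
\end{align*}
\end{itemize}
\end{definition}

\subsection{Assumptions on model and data}\label{sec:assumptions}

Each of the following assumptions is implied by the one with the same label in~\cite{BPY2019}.
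\begin{itemize}
\item[(A1)] $b:\R\to\R$ is continuous and non-decreasing.
\item[(A2)] $s:\R\to[0,1]$ is continuous.
\item[(A3)] $p\in C^1(\R)$ and $p(0)=0$.
\item[(A5)] $\mu>0$, $\lambda\geq0$ and $\alpha\geq0$ are constants. We put $\Kdr:=2\mu/d+\lambda$.
\item[(A6)] $\kappa\in L^\infty(\Omega)$ is bounded below by a positive constant.
\item[(A7)] $\f\in H^1(0,T;\V^\star)$ and $h\in H^1(0,T;Q^\star)$.
\item[(A8)] $\bu_0\in\V$, $\chi_0\in Q$ and $B(\chi_0)\in L^1(\Omega)$, where $B$ is the Legendre transformation
\begin{equation}\label{eq:B}
 B(y):=\int_0^y\big(b(y)-b(\sigma)\big)\,d\sigma\geq0.
\end{equation}
\item[(A9)] $a(\bu_0,\bv)-\alpha\ip{p(\chi_0)}{\DIV\bv}=\ip{\f(0)}{\bv}$ for all $\bv\in\V$.
\end{itemize}
We use two non-degeneracy conditions.
\begin{itemize}
\item[(ND2)] $p'$ is positive and bounded.
\item[(ND3)] There is $\delta\in(0,1)$ such that
\[
 b'\geq\omega:=\frac{\alpha^2(s-p')^2}{4(1-\delta)\Kdr}\qquad\text{a.e.\ in }\R.
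\]
\end{itemize}
The last condition is (ND3) of~\cite{BPY2019} solved for $b'$, with $\delta=C_{\mathrm{ND},3}$. The remaining hypotheses of~\cite{BPY2019} are not used. These are (A0), which serves to define the Kirchhoff transformation, and (A4), (ND1) and part of (A8), which concern the quotient $p/s$.

We equip $\V$ and $Q$ with the norms $\|\bv\|_{\V}^2:=a(\bv,\bv)$ and $\|q\|_Q^2:=\ip{\kappa\nabla q}{\nabla q}$, which are equivalent to the $H^1$ norms, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Since $|\DIV\bv|^2\leq d\,|\bm{\varepsilon}(\bv)|^2$,
\begin{equation}\label{eq:div}
 \Kdr\|\DIV\bv\|^2\leq\|\bv\|_{\V}^2\qquad\text{for all }\bv\in\V.
\end{equation}

\subsection{Existence of solutions}

\begin{theorem}[Existence of a weak solution]\label{thm:main}
Under the assumptions of Section~\ref{sec:assumptions}, the problem \eqref{model:u}--\eqref{model:chi} has a weak solution in the sense of Definition~\ref{def:weak}, with $\bu\in H^1(0,T;\V)$, $\bu(0)=\bu_0$ and $\chi\in L^\infty(0,T;Q)$.
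\end{theorem}

This contains~\cite[Theorem~3.2]{BPY2019}. The proof has three steps.

\paragraph{Step 1: Galerkin approximation.} We smooth $b$ and restrict the flow equation to a finite-dimensional space, while the momentum balance is solved exactly. By (ND3), the result is an ordinary differential equation.

\paragraph{Step 2: Stability.} Testing with the time derivatives bounds the displacement in $H^1(0,T;\V)$ and the pressure in $L^\infty(0,T;Q)$. Testing with the pressure then controls the storage term.

\paragraph{Step 3: Limit.} We pass to the limit at each fixed time, where Rellich's theorem gives compactness. The limit equations themselves identify the cluster points.

\section{Step 1: Galerkin approximation}\label{sec:step1}

\begin{lemma}[Smoothing of the storage function]\label{lem:smooth}
For each $n\geq1$ there is $b_n\in C^1(\R)$ with $b_n'>\omega$ on $\R$ and $|b_n-b|\leq1/n$ on $[-n,n]$.
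\end{lemma}

\begin{proof}
The functions $\omega$ and $r(y):=b(y)-\int_0^y\omega\,d\sigma$ are continuous, and $r$ is non-decreasing by (ND3) and Lemma~\ref{lem:lebesgue}. For $\eta>0$, the function
\[
 y\mapsto\int_0^y\omega\,d\sigma+\frac1\eta\int_y^{y+\eta}r\,d\sigma+\eta y
\]
is of class $C^1$ with derivative at least $\omega+\eta$. It tends to $b$ locally uniformly as $\eta\to0$, so it serves as $b_n$ for $\eta$ small enough.
\end{proof}

The next inequality is the algebraic content of~\cite[Lemma~8.1]{BPY2019}.

\begin{lemma}[Control of the coupling terms]\label{lem:key}
For all $z\in L^\infty(\Omega)$, $w\in L^2(\Omega)$ and $\bv\in\V$,
\begin{equation}\label{eq:key}
 \ip{b_n'(z)w}{w}+\alpha\ip{(s(z)-p'(z))w}{\DIV\bv}+\|\bv\|_{\V}^2\ \geq\ \delta\|\bv\|_{\V}^2,
\end{equation}
and the inequality is strict if $w\neq0$.
\end{lemma}

\begin{proof}
By Young's inequality, the modulus of the middle term is at most $\ip{\omega(z)w}{w}+(1-\delta)\Kdr\|\DIV\bv\|^2$. Now use $b_n'>\omega$ and~\eqref{eq:div}.
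\end{proof}

Let $[y]_R:=\max\{-R,\min\{y,R\}\}$ denote truncation at height $R$. Since $Q$ is separable, there is a sequence $\{q_j\}_j\subset Q\cap L^\infty(\Omega)$ which contains, for each $k\in\mathbb N$, a $Q$-dense subset of $\{q\in Q:|q|\leq k\}$. Put
\[
 Q_n:=\operatorname{span}\{[\chi_0]_n,q_1,\dots,q_n\}\subset Q\cap L^\infty(\Omega).
\]
We seek $(\bu_n,\chi_n)$, of class $H^1$ in time with values in $\V\times Q_n$, such that $\chi_n(0)=[\chi_0]_n$ and
\begin{alignat}{2}
 a(\bu_n,\bv)-\alpha\ip{p(\chi_n)}{\DIV\bv}&=\ip{\f}{\bv}&\qquad&\text{for all }\bv\in\V\text{ and all }t,\label{gal:u}\\
 \ip{\partial_tb_n(\chi_n)}{q}&=\ip{g_n}{q}&&\text{for all }q\in Q_n\text{ and a.e.\ }t,\label{gal:chi}
\end{alignat}
where $g_n(t)\in Q^\star$ collects the other terms of the flow equation,
\begin{equation}\label{eq:gn}
 \ip{g_n}{q}:=\ip{h}{q}-\ip{\kappa\nabla\chi_n}{\nabla q}-\alpha\ip{s(\chi_n)\DIV\partial_t\bu_n}{q}.
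\end{equation}
Composition with a continuous (or $C^1$) function on $\R$ is a continuous (or $C^1$) map on $L^\infty(\Omega)$. As $Q_n$ is a finite-dimensional subspace of $L^\infty(\Omega)$, this justifies every use of the chain rule in time below.

\begin{lemma}[Existence of a Galerkin solution]\label{lem:ode}
The problem \eqref{gal:u}--\eqref{gal:chi} has a solution, either on $[0,T]$, or on an interval $[0,T_n)\subset[0,T]$ on which $\|\chi_n\|_Q$ is unbounded.
\end{lemma}

\begin{proof}
By the Riesz representation theorem, the identities
\[
 a(E\pi,\bv)=\alpha\ip{\pi}{\DIV\bv},\qquad a(\bu_f,\bv)=\ip{\f}{\bv}\qquad\text{for all }\bv\in\V
\]
define a bounded linear map $E:L^2(\Omega)\to\V$ and a function $\bu_f\in H^1(0,T;\V)$. Equation~\eqref{gal:u} says that $\bu_n=Ep(\chi_n)+\bu_f$. With this substitution, \eqref{gal:chi} becomes
\begin{equation}\label{eq:ode}
 m(\chi_n;\partial_t\chi_n,q)=\ip{h}{q}-\ip{\kappa\nabla\chi_n}{\nabla q}-\alpha\ip{s(\chi_n)\DIV\partial_t\bu_f}{q}\qquad\text{for all }q\in Q_n,
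\end{equation}
where
\[
 m(z;w,q):=\ip{b_n'(z)w}{q}+\alpha\ip{s(z)\DIV E(p'(z)w)}{q},\qquad z,w,q\in Q_n.
\]
For $\bv:=E(p'(z)w)$ we have $\|\bv\|_{\V}^2=\alpha\ip{p'(z)w}{\DIV\bv}$. Hence $m(z;w,w)$ equals the left-hand side of~\eqref{eq:key}, which is positive for $w\neq0$. The matrix of $m(z;\cdot,\cdot)$ in a basis of $Q_n$ is therefore invertible. It depends continuously on $z$, and so does its inverse. The right-hand side of~\eqref{eq:ode} is continuous in $\chi_n$ and, for $\chi_n$ in a bounded set, dominated by a function in $L^2(0,T)$. Thus Carath\'eodory's theorem, Lemma~\ref{lem:cara}, applies.
\end{proof}

\section{Step 2: Stability estimates}\label{sec:step2}

From now on, $C$ denotes constants that depend only on the data.

\begin{lemma}[Stability for the primary variables]\label{lem:stab}
The Galerkin solution exists on $[0,T]$, and
\[
 \max_{t\in[0,T]}\|\chi_n(t)\|_Q+\|\bu_n\|_{H^1(0,T;\V)}+\|g_n\|_{L^2(0,T;Q^\star)}\leq C.
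\]
\end{lemma}

\begin{proof}
Let the solution exist on $[0,T']$, and put $M:=\max_{[0,T']}\|\chi_n\|_Q$. Differentiate~\eqref{gal:u} in time, take $\bv=\partial_t\bu_n$, and add~\eqref{gal:chi} with $q=\partial_t\chi_n$. By~\eqref{eq:key} with $(z,w,\bv)=(\chi_n,\partial_t\chi_n,\partial_t\bu_n)$,
\[
 \delta\|\partial_t\bu_n\|_{\V}^2+\frac12\frac{d}{dt}\|\chi_n\|_Q^2\leq\ip{\partial_t\f}{\partial_t\bu_n}+\ip{h}{\partial_t\chi_n}.
\]
We integrate over $(0,t)$, using Young's inequality for the first term on the right and integration by parts for the second. Since $\|[\chi_0]_n\|_Q\leq\|\chi_0\|_Q$, this gives
\[
 \delta\|\partial_t\bu_n\|_{L^2(0,t;\V)}^2+\|\chi_n(t)\|_Q^2\leq\|\chi_0\|_Q^2+\delta^{-1}\|\partial_t\f\|_{L^2(0,T;\V^\star)}^2+2HM,
\]
where $H:=2\|h\|_{L^\infty(0,T;Q^\star)}+\|\partial_th\|_{L^1(0,T;Q^\star)}$. Taking the maximum over $t\leq T'$ yields $M^2\leq C+2HM$, so $M\leq C$ independently of $T'$ and $n$. By Lemma~\ref{lem:ode}, the solution exists on $[0,T]$, and the same inequality bounds $\partial_t\bu_n$. The bound on $\bu_n$ follows from~\eqref{gal:u} and $|p(y)|\leq C|y|$, and the bound on $g_n$ from~\eqref{eq:gn}.
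\end{proof}

Let $B_n$ be defined by~\eqref{eq:B} with $b_n$ in place of $b$.

\begin{lemma}[Stability for the Legendre transformation]\label{lem:legendre}
For all $t\in[0,T]$, $\int_\Omega B_n(\chi_n(t))\,dx\leq C$.
\end{lemma}

\begin{proof}
Since $B_n'(y)=y\,b_n'(y)$, the choice $q=\chi_n$ in~\eqref{gal:chi} gives
\[
 \frac{d}{dt}\int_\Omega B_n(\chi_n)\,dx=\ip{g_n}{\chi_n}.
\]
The right-hand side is bounded in $L^1(0,T)$ by Lemma~\ref{lem:stab}. Moreover, $|B_n-B|\leq2$ on $[-n,n]$ by Lemma~\ref{lem:smooth}, and $B([y]_n)\leq B(y)$ because $b$ is monotone. Hence $B_n(\chi_n(0))\leq B(\chi_0)+2$, which is integrable by (A8).
\end{proof}

\section{Step 3: Limit $n\to\infty$}\label{sec:step3}

By Lemma~\ref{lem:stab}, we can fix a subsequence, still indexed by $n$, such that
\begin{equation}\label{eq:weak}
 \bu_n\rightharpoonup\bu\ \text{ in }H^1(0,T;\V),\qquad
 \chi_n\overset{*}{\rightharpoonup}\chi\ \text{ in }L^\infty(0,T;Q),\qquad
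 g_n\rightharpoonup g\ \text{ in }L^2(0,T;Q^\star).
\end{equation}

\subsection{Relative compactness at a fixed time}

Fix $t\in[0,T]$. Evaluation at $t$ is a bounded linear map on $H^1(0,T;\V)$, so $\bu_n(t)\rightharpoonup\bu(t)$ in $\V$. The sequence $\{\chi_n(t)\}_n$ is bounded in $Q$. It is therefore relatively compact in $L^2(\Omega)$, and its cluster points in $L^2(\Omega)$ belong to $Q$. We treat the storage term in the manner of~\cite{Alt1983}.

\begin{lemma}[Convergence of the storage term]\label{lem:storage}
If $\chi_n(t)\to z$ a.e.\ in $\Omega$ along a subsequence, then $\|b(z)\|_{L^1(\Omega)}\leq C$, and $b_n(\chi_n(t))\to b(z)$ in $L^1(\Omega)$ along this subsequence.
\end{lemma}

\begin{proof}
Write $z_n:=\chi_n(t)$. Since $B_n\to B$ locally uniformly, Lemma~\ref{lem:legendre} and Fatou's lemma give $\int_\Omega B(z)\,dx\leq C$. For $R>0$, restricting the integral in~\eqref{eq:B} to $|\sigma|\leq R$ shows that
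\[
 |b(y)-b([y]_R)|\leq B(y)/R\qquad\text{for all }y\in\R,
\]
and likewise for $b_n$ and $B_n$. With $R=1$, this bounds $\|b(z)\|_{L^1(\Omega)}$. For general $R$, it gives
\[
 \|b_n(z_n)-b(z)\|_{L^1(\Omega)}\leq 2C/R+\|b_n([z_n]_R)-b([z]_R)\|_{L^1(\Omega)}.
\]
The last term tends to zero by bounded convergence, and $R$ is arbitrary.
\end{proof}

\begin{lemma}[Cluster points of the pressure]\label{lem:cluster}
Every cluster point $z$ of $\{\chi_n(t)\}_n$ in $L^2(\Omega)$ satisfies $\|b(z)\|_{L^1(\Omega)}\leq C$ and
\begin{alignat}{2}
 \alpha\ip{p(z)}{\DIV\bv}&=a(\bu(t),\bv)-\ip{\f(t)}{\bv}&\qquad&\text{for all }\bv\in\V,\label{lim:u}\\
 \ip{b(z)-b(\chi_0)}{q}&=\int_0^t\ip{g(\sigma)}{q}\,d\sigma&&\text{for all }q\in Q\cap L^\infty(\Omega).\label{lim:chi}
\end{alignat}
The function $b(z)$ is the same for all cluster points. If $\alpha>0$, there is only one cluster point.
\end{lemma}

\begin{proof}
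Take a subsequence with $\chi_n(t)\to z$ in $L^2(\Omega)$ and a.e. Since $p$ is Lipschitz continuous, \eqref{gal:u} gives~\eqref{lim:u}. For $n\geq j$, integration of~\eqref{gal:chi} gives
\[
 \ip{b_n(\chi_n(t))-b_n(\chi_n(0))}{q_j}=\int_0^t\ip{g_n(\sigma)}{q_j}\,d\sigma.
\]
Lemma~\ref{lem:storage}, applied at the times $t$ and $0$, yields the bound on $b(z)$ and~\eqref{lim:chi} for $q=q_j$. By the choice of $\{q_j\}_j$, every $q\in Q\cap L^\infty(\Omega)$ is the limit, in $Q$ and a.e., of a uniformly bounded sequence of such functions. So~\eqref{lim:chi} follows by dominated convergence.

Let $\tilde z$ be another cluster point. Then~\eqref{lim:chi} with $q\in C_c^\infty(\Omega)$ gives $b(z)=b(\tilde z)$. If $\alpha>0$, then~\eqref{lim:u} with $\bv\in C_c^\infty(\Omega)^d$ gives $\nabla(p(z)-p(\tilde z))=0$. By (A3) and (ND2), $p(z)$ and $p(\tilde z)$ belong to $Q$, so they coincide by Poincar\'e's inequality. As $p$ is injective, $z=\tilde z$.
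\end{proof}

\subsection{Identifying a weak solution}

\begin{lemma}[Identification of the non-linear terms]\label{lem:identify}
For a.e.\ $t$, we have $\|b(\chi(t))\|_{L^1(\Omega)}\leq C$, and \eqref{lim:u}--\eqref{lim:chi} hold with $z=\chi(t)$. Moreover, for all $q\in L^2(0,T;Q)$,
\begin{equation}\label{eq:g}
 \int_0^T\ip{g}{q}\,dt=\int_0^T\big[\ip{h}{q}-\ip{\kappa\nabla\chi}{\nabla q}-\alpha\ip{s(\chi)\DIV\partial_t\bu}{q}\big]\,dt.
\end{equation}
\end{lemma}

\begin{proof}
\textit{The coupled case $\alpha>0$.} For every $t$, the sequence $\{\chi_n(t)\}_n$ is relatively compact in $L^2(\Omega)$ and has only one cluster point, so it converges. By Lemma~\ref{lem:stab} and bounded convergence, $\chi_n$ converges in $L^2(\Omega_T)$, and the limit is $\chi$ by~\eqref{eq:weak}. Hence $\chi(t)$ is the cluster point for a.e.\ $t$, and Lemma~\ref{lem:cluster} gives the first assertion. Since $s$ is bounded and continuous, $s(\chi_n)q\to s(\chi)q$ in $L^2(\Omega_T)$. Together with~\eqref{eq:weak}, this lets us pass from~\eqref{eq:gn} to~\eqref{eq:g}.

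\textit{The uncoupled case $\alpha=0$.} Now~\eqref{eq:g} follows from~\eqref{eq:weak} alone, and \eqref{lim:u}--\eqref{lim:chi} involve $z$ only through $b(z)$. It thus suffices to show that, for a.e.\ $t$,
\[
 \chi(t)\in Z_t:=\{w\in L^2(\Omega):\ b(w)=b(z)\text{ a.e.}\},
\]
where $z$ is any cluster point of $\{\chi_n(t)\}_n$. The set $Z_t$ is closed and convex, because the level sets of $b$ are closed intervals. It contains all cluster points, so $\operatorname{dist}(\chi_n(t),Z_t)\to0$. By Mazur's lemma, Lemma~\ref{lem:mazur}, there are convex combinations $\tilde\chi_n$ of $\{\chi_k\}_{k\geq n}$ that converge to $\chi$ in $L^2(\Omega_T)$. Along a subsequence, $\tilde\chi_n(t)\to\chi(t)$ in $L^2(\Omega)$ for a.e.\ $t$. By convexity,
\[
 \operatorname{dist}(\tilde\chi_n(t),Z_t)\leq\sup_{k\geq n}\operatorname{dist}(\chi_k(t),Z_t)\to0,
\]
and hence $\chi(t)\in Z_t$ for a.e.\ $t$.
\end{proof}

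\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(\bu,\chi)$ from~\eqref{eq:weak} has the stated regularity, and (W1) holds because $p$ is Lipschitz continuous and $s$ is bounded. At $t=0$, the cluster point is $\chi_0$, so~\eqref{lim:u} and (A9) give $\bu(0)=\bu_0$. Then (W3) follows by integration by parts.

We show (W2) with $\partial_tb(\chi)=g$. By Lemma~\ref{lem:identify}, $b(\chi)\in L^\infty(0,T;L^1(\Omega))$. Let $q$ be a test function as in (W2), extend it by zero for $t>T$, and put $q_\tau(t):=\tau^{-1}\int_t^{t+\tau}q\,d\sigma$ for $\tau>0$. Then $q_\tau\in H^1(0,T;Q)$, $q_\tau(T)=0$, and $\partial_tq_\tau(t)\in Q\cap L^\infty(\Omega)$ for a.e.\ $t$. Testing~\eqref{lim:chi} for $z=\chi(t)$ with $\partial_tq_\tau(t)$, we obtain
\[
 \int_0^T\ip{b(\chi)-b(\chi_0)}{\partial_tq_\tau}\,dt
 =\int_0^T\Big\langle\int_0^tg\,d\sigma,\partial_tq_\tau\Big\rangle\,dt
 =-\int_0^T\ip{g}{q_\tau}\,dt.
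\]
As $\tau\to0$, we have $q_\tau\to q$ in $L^2(0,T;Q)$ and, because $q(T)=0$, also $\partial_tq_\tau=(\partial_tq)_\tau\to\partial_tq$ in $L^1(0,T;L^\infty(\Omega))$. This proves (W2).

Finally, the two equations in (W4) are~\eqref{lim:u} with $z=\chi(t)$, integrated in time, and~\eqref{eq:g}.
\end{proof}

\begin{remark}[Time regularity of the pressure]
The proof in~\cite{BPY2019} also yields $\partial_t\chi\in L^2(\Omega_T)$, by an inf-sup argument. That argument applies here as well. Suppose that $\alpha>0$, $p'\geq c>0$, and $\sup_{\|\bv\|_{\V}=1}\ip{\pi}{\DIV\bv}\geq\gamma\|\pi\|$ for some $\gamma>0$ and all $\pi\in L^2(\Omega)$. The time derivative of~\eqref{gal:u} then gives $\alpha\gamma c\,\|\partial_t\chi_n\|\leq\|\partial_t\bu_n\|_{\V}+\|\partial_t\f\|_{\V^\star}$, so $\chi\in H^1(0,T;L^2(\Omega))$ by Lemma~\ref{lem:stab}.
\end{remark}

\appendix

\section{Standard results from the literature}

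\begin{lemma}[Lebesgue's theorem on monotone functions~{\cite[Chapter~5]{Royden1988}}]\label{lem:lebesgue}
A non-decreasing function $b:\R\to\R$ is differentiable a.e., and $\int_x^yb'\,d\sigma\leq b(y)-b(x)$ for $x<y$.
\end{lemma}

\begin{lemma}[Carath\'eodory's theorem, with continuation~{\cite[Chapter~2]{Coddington1955}}]\label{lem:cara}
Let $F:[0,T]\times\R^N\to\R^N$ be measurable in $t$ and continuous in $y$, with $\sup_{|y|\leq R}|F(\cdot,y)|\in L^2(0,T)$ for every $R>0$. For each $y_0\in\R^N$, the problem $y'=F(t,y)$, $y(0)=y_0$, has a solution which is either defined on $[0,T]$, or defined and unbounded on some $[0,T^*)\subset[0,T]$. It is of class $H^1$ on compact subintervals of its domain.
\end{lemma}

\begin{lemma}[Mazur's lemma~{\cite[Chapter~3]{Brezis2010}}]\label{lem:mazur}
If $x_n\rightharpoonup x$ in a Banach space, then there are finite convex combinations $\tilde x_n$ of $\{x_k\}_{k\geq n}$ such that $\tilde x_n\to x$ in norm.
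\end{lemma}

\end{document}
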